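\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\d{\mathrm{d}}
\def\ind{\mathbf{1}}
\def\Pb{\mathbb{P}}
\def\Eb{\mathbb{E}}
\def\Rb{\mathbb{R}}
\def\Sb{\mathbb{S}^{d-1}}
\def\Gc{\mathcal{G}}
\def\Wc{\mathcal{W}}
\def\tO{\widetilde{O}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Random walk avoiding its convex hull with a finite memory: Ballisticity and fluctuations for arbitrary step lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the random walk on $\Rb^d$, $d\geq2$, that may not step into the convex hull of its starting point, its current position and its previous $k\geq d-1$ positions. For steps drawn from the unit ball, Comets, Menshikov and Wade proved that this walk has a positive speed and a limiting direction. They left open whether the same is true for steps of unit length, and whether a central limit theorem holds. We solve both problems, for an arbitrary law of the step length. The walk has a limiting direction if and only if this law has a finite mean, in which case it also has a deterministic positive speed. If the variance is finite, the fluctuations about the limiting ray converge to a non-degenerate Brownian motion. If the tail is $t^{-\gamma+o(1)}$ with $\gamma\in(1,2)$, the radial and transverse fluctuations both have exponent $1/\gamma$, and under regular variation we identify their scaling limit.
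\end{abstract}

\section{Introduction}

A random walk that is repelled by its own past can travel much further than an ordinary one. Determining how far it goes, and how much it fluctuates on the way, is a basic task in the study of self-interacting processes (see \cite{Pem} for a survey). A simple geometric example is the \emph{rancher} of Angel, Benjamini and Vir\'ag \cite{ABV}. This walk takes unit steps in uniformly random directions, except that it may not step into the convex hull of its past. In the plane, its upper speed is positive \cite{ABV}, and so is its lower speed \cite{Z}. It is predicted in \cite{ABV} that the planar rancher has a limiting speed and direction, and that its path has width $n^{3/4+o(1)}$ after $n$ steps. The same paper asks what happens in higher dimensions, and how the speed and the direction are affected by long steps.

Comets, Menshikov and Wade \cite{CMW} introduced a version of the rancher that remembers only its starting point and its last $k$ steps. They proved that it has a limiting speed and direction in every dimension, provided that the steps are drawn from the unit ball. They also posed two problems, in the paragraph following \cite[Conjecture 1.4]{CMW}. One is to prove the same result for steps drawn from the unit sphere, as in the original model, since their argument needs the steps to have a density in $\Rb^d$. The other is to prove a central limit theorem, which would contrast with the exponent $3/4$ predicted for infinite memory. We know of no published progress on either problem, and our purpose is to settle both.

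Here is the model in detail. Fix integers $d\geq2$ and $k\geq d-1$, and let $R,R_1,R_2,\dots$ be independent and identically distributed (i.i.d.) random variables with values in $(0,\infty)$. We write $\cone(\cdot)$ for the set of non-negative linear combinations of a list of vectors, and $\hat x=x/|x|$. Set $X_n=0$ for $n\leq0$. For $n\geq0$, the forbidden directions at time $n$ are those in
\[K_n=\cone\left(-X_n,\,X_{n-1}-X_n,\,\dots,\,X_{n-k}-X_n\right).\]
Given the past and all the lengths, we choose $U_{n+1}$ uniformly from $\Sb\setminus K_n$, and set
\[X_{n+1}=X_n+R_{n+1}U_{n+1}.\]
This is well-defined by Lemma \ref{l:geom}. (If $k<d-1$, the cone has measure zero and there is no interaction.) As in \cite{ABV}, the width of the path is
\[w_n=\max_{0\leq l\leq n}\dist(X_l,\Rb X_n).\]

The walk of \cite{CMW} is the case $\Pb(R\leq t)=t^d$, $t\in[0,1]$. For this law, \cite[Theorem 1.1]{CMW} states that there are a constant $v\in(0,\infty)$ and a uniformly distributed $\Theta\in\Sb$ such that
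\begin{equation}\label{e:lln}
\lim_{n\to\infty}\frac{X_n}{n}=v\Theta,\qquad\Pb\text{-a.s.}
\end{equation}
Our first result determines exactly when this holds. The case $R=1$ answers the first problem.

\begin{thm}\label{t:lln}
If $\Eb R<\infty$, then \eqref{e:lln} holds for a constant $v\in(0,\infty)$ and a uniformly distributed $\Theta\in\Sb$. If $\Eb R=\infty$, then, almost surely, $\hat X_n$ does not converge.
\end{thm}

To describe the fluctuations, we move the limiting direction to the first coordinate axis. Let $e=e_1$, and write $x^\perp=x-(x\cdot e)e$. For $u\in\Sb\setminus\{e\}$, let $A(u)$ be the orthogonal reflection that exchanges $u$ and $e$, and let $A(e)$ be the identity. Define
\[D_n=A(\Theta)X_n-vne.\]
For a c\`adl\`ag path $z$ in $\Rb^d$ with $z(0)=0$ and $\int_1^\infty|z(s)|s^{-2}\d s<\infty$, we set $\Psi z(0)=0$ and
\begin{equation}\label{e:psi}
\Psi z(t)=z(t)-t\int_t^\infty\frac{z(s)^\perp}{s^2}\,\d s,\qquad t>0.
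\end{equation}
The symbol $\Rightarrow$ denotes convergence in distribution, with the Skorokhod $J_1$ topology on paths.

\begin{thm}\label{t:clt}
(a) If $\Eb R^2<\infty$, then there exist $\sigma_\parallel,\sigma_\perp\in(0,\infty)$ such that
\[\left(\Theta,\big(n^{-1/2}D_{\lfloor nt\rfloor}\big)_{t\geq0}\right)\Rightarrow(\Theta,Z),\]
where $Z$ is a Brownian motion with covariance matrix $\mathrm{diag}(\sigma_\parallel^2,\sigma_\perp^2,\dots,\sigma_\perp^2)$, independent of $\Theta$. In particular, if $N$ is a standard normal variable independent of $\Theta$, and $b$ is a standard Brownian bridge in $\Rb^{d-1}$, then
\begin{equation}\label{e:cor}
\frac{|X_n|-vn}{\sqrt n}\Rightarrow\sigma_\parallel N,\qquad
\frac{X_n-vn\hat X_n}{\sqrt n}\Rightarrow\sigma_\parallel N\Theta,\qquad
\frac{w_n}{\sqrt n}\Rightarrow\sigma_\perp\max_{0\leq t\leq1}|b(t)|.
\end{equation}
(b) Suppose that $\Pb(R>t)$ is regularly varying with index $-\gamma$, where $\gamma\in(1,2)$, and that $n\Pb(R>a_n)\to1$. Then
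\[\left(\Theta,\big(a_n^{-1}D_{\lfloor nt\rfloor}\big)_{t\geq0}\right)\Rightarrow(\Theta,\Psi Z),\]
where $Z$ is a centred $\gamma$-stable L\'evy process independent of $\Theta$. In polar coordinates its L\'evy measure is $\gamma r^{-\gamma-1}\d r\,\lambda(\d u)$, where $\lambda$ is the absolutely continuous probability measure on $\Sb$ defined at \eqref{e:lambda}.
\end{thm}

Part (a) answers the second problem. The prediction in \cite{CMW} is that the middle quantity in \eqref{e:cor} has a non-degenerate normal limit. This is correct for its signed length $|X_n|-vn$, although the vector $\sigma_\parallel N\Theta$ is not Gaussian in $\Rb^d$.

The map $\Psi$ appears because a sideways step at time $s$ turns the walk through an angle of order $1/s$. In both parts of the theorem, the transverse limit arises as $-t\int_t^\infty s^{-1}\d Z(s)^\perp$. For a Brownian motion this process has the same law as $Z^\perp$. For a stable process it does not, since its value at time $t$ is distributed as $(\gamma-1)^{-1/\gamma}Z(t)^\perp$.

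Without regular variation there need not be a limit law, but the exponent is unchanged.

\begin{thm}\label{t:exp}
Suppose that $\Pb(R>t)=t^{-\gamma+o(1)}$ as $t\to\infty$, where $\gamma\in(1,2)$. Then each of
\[\frac{\log\big||X_n|-vn\big|}{\log n},\qquad\frac{\log\dist(X_n,\Rb\Theta)}{\log n},\qquad\frac{\log w_n}{\log n}\]
converges to $1/\gamma$ in probability, and almost surely has upper limit $1/\gamma$.
\end{thm}

The proofs rest on regeneration times. From \cite{CMW} we take the plan of steering the walk outwards in two stages, the comparison with a walk whose starting point is at infinity, and a reflection argument for the sign of the drift. We add three things. First, our regenerations involve only the directions of the steps, so their times are independent of the lengths and no density is needed. Second, the forbidden cone can change abruptly when the starting point is moved, and we control this through the signs of determinants, with a bound that is uniform in the lengths. Third, we approximate $D_n$ almost surely by $\Psi$ applied to a sum of i.i.d.\ vectors (Proposition \ref{p:strong}). For Theorem \ref{t:exp}, we use the method of Bowditch and Croydon \cite{BC}, who obtain a fluctuation exponent from concentration function estimates when the tail of a regeneration increment is known only up to a factor $t^{o(1)}$.

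Our constants are not uniform in $k$. We therefore obtain nothing on the conjectures of \cite{ABV} for infinite memory, or on Conjectures 1.3 and 1.4 of \cite{CMW}, which concern the dependence of the speed on $k$.

Section \ref{s:sums} contains the facts that we need about sums of independent vectors. In Section \ref{s:walk}, we construct the regeneration times and prove the three theorems. The letters $c$ and $C$ stand for positive finite constants whose values can vary between occurrences.

\section{Fluctuations of weighted sums}\label{s:sums}

In this section, $\xi,\xi_1,\xi_2,\dots$ are i.i.d.\ centred vectors in $\Rb^d$ with $\Eb|\xi|^p<\infty$ for some $p\in(1,2]$. They are adapted to a filtration $(\Gc_j)_{j\geq0}$, and $\xi_j$ is independent of $\Gc_{j-1}$. We write $x_n=\tO(n^\beta)$ if, almost surely, $|x_n|=O(n^{\beta+\delta})$ for every $\delta>0$. We state three results and then prove them. The first is an almost-sure bound for martingale transforms.

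\begin{lem}\label{l:mart}
Let $M_j$ be $\Gc_{j-1}$-measurable matrices with $M_j=\tO(j^\beta)$. Then
\[\max_{n\leq i\leq l\leq2n}\Big|\sum_{j=i}^lM_j\xi_j\Big|=\tO(n^{\beta+1/p}).\]
The same bound holds for $\sum_{j\leq n}M_j\xi_j$ if $\beta+1/p>0$. If $\beta+1/p<0$, then the series converges and the bound holds for $\sum_{j>n}M_j\xi_j$.
\end{lem}

Let $\Xi(t)=\sum_{j\leq t}\xi_j$. By the lemma, $\Xi(t)=\tO(t^{1/p})$. Hence $G=\Psi\Xi$ is well-defined and $G(t)=\tO(t^{1/p})$. Integration by parts gives
\begin{equation}\label{e:G}
G(t)=(\Xi(t)\cdot e)e-t\sum_{j>t}\frac{\xi_j^\perp}{j}.
\end{equation}

\begin{prop}\label{p:weak}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\Eb|\xi|^2<\infty$, $a_n=\sqrt n$, and $Z'$ is a Brownian motion with the covariance of $\xi$.
\item[(b)] $\gamma\in(1,2)$, $(a_n)$ is regularly varying with index $1/\gamma$, and $n\Pb(\xi/a_n\in\cdot)$ converges, weakly on sets bounded away from $0$, to the L\'evy measure of a centred $\gamma$-stable process $Z'$.
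\end{enumerate}
Let $\Theta$ be the almost-sure limit of a sequence of random vectors adapted to $(\Gc_j)$. Then $(\Theta,G(n\,\cdot)/a_n)\Rightarrow(\Theta,\Psi Z')$, with $Z'$ independent of $\Theta$.
\end{prop}

The last result replaces this one when only the tail exponent is known. For the first coordinate, \eqref{e:anti} is contained in \cite[Section 2]{BC}.

\begin{prop}\label{p:anti}
Let $\gamma\in(1,2)$. Suppose that $\Eb|\xi|^p<\infty$ for all $p<\gamma$, and that $\Pb(|\xi\cdot u|>t)\geq t^{-\gamma-o(1)}$ for $u\in\{e_1,e_2\}$. Let $s=s(t)\in[t/3,t/2]$ be deterministic. For every $\beta\in(0,1/\gamma)$, with probability tending to one as $t\to\infty$,
\begin{equation}\label{e:anti}
\min\left\{|G(t)\cdot e_1|,\ |G(t)\cdot e_2|,\ \left|\left(G(s)-\tfrac stG(t)\right)\cdot e_2\right|\right\}>t^\beta.
\end{equation}
Moreover, there exists $\beta_0<1/\gamma$ such that, with probability tending to one,
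\begin{equation}\label{e:window}
\sup_{|t'-t|\leq t^{2/3}}|G(t')-G(t)|\leq t^{\beta_0}.
\end{equation}
\end{prop}

We will use two classical inequalities. For a martingale in $\Rb^d$ with differences $\eta_j$, the inequalities of Doob and of von Bahr and Esseen \cite[Theorem 2]{BE} give
\begin{equation}\label{e:vbe}
\Eb\max_{l\leq n}\Big|\sum_{j\leq l}\eta_j\Big|^p\leq C\sum_{j\leq n}\Eb|\eta_j|^p,\qquad p\in(1,2].
\end{equation}
For a real random variable $\eta$, put $Q(\eta,x)=\sup_y\Pb(y\leq\eta\leq y+x)$. The Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet} says that independent real random variables $\eta_j$ satisfy
\begin{equation}\label{e:kr}
Q\Big(\sum_{j\leq n}\eta_j,x\Big)\leq C\Big(\sum_{j\leq n}\big(1-Q(\eta_j,x)\big)\Big)^{-1/2},\qquad x>0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:mart}]
Fix $\delta>0$, and replace $M_j$ by zero whenever its norm exceeds $j^{\beta+\delta}$. Almost surely this alters only finitely many terms. By \eqref{e:vbe}, the maximum now has $p$th moment at most $Cn^{1+p(\beta+\delta)}$. It therefore exceeds $n^{\beta+1/p+2\delta}$ with probability at most $Cn^{-p\delta}$. The Borel--Cantelli lemma gives the first claim along powers of two, and any interval $[n,2n]$ is covered by two dyadic intervals. The other claims follow on summing over dyadic intervals.
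\end{proof}

\begin{proof}[Proof of Proposition \ref{p:weak}]
Let $z_n=\Xi(n\,\cdot)/a_n$. By Donsker's theorem, or its stable analogue \cite[Chapter 7]{Res}, $z_n\Rightarrow Z'$. Since $\Psi$ commutes with linear changes of time, $G(n\,\cdot)/a_n=\Psi z_n$.

For $M>1$, define $\Psi_M$ by restricting the integral in \eqref{e:psi} to $[t,\infty)\cap[1/M,M]$. If a sequence of paths converges in the $J_1$ topology, then the restricted integral terms converge locally uniformly to a continuous function. Hence $\Psi_M$ is continuous, and $\Psi_Mz_n\Rightarrow\Psi_MZ'$. For any $t_0>0$,
\begin{equation}\label{e:trunc}
\sup_{t\leq t_0}|\Psi z(t)-\Psi_Mz(t)|\leq\int_0^{1/M}\frac{|z(s)|}{s}\,\d s+t_0\int_M^\infty\frac{|z(s)|}{s^2}\,\d s.
\end{equation}
We claim that $\Eb|\Xi(n)|\leq Ca_n$. This is clear in case (a). In case (b), truncation at $a_n$ and Karamata's theorem give
\[\Eb|\Xi(n)|\leq\left(n\Eb[|\xi|^2;|\xi|\leq a_n]\right)^{1/2}+2n\Eb[|\xi|;|\xi|>a_n]\leq Ca_n.\]
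By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there are then $0<\beta_1<\beta_2<1$ such that
\[\Eb|z_n(s)|\leq C\max\{s^{\beta_1},s^{\beta_2}\}\]
for all $n$ and $s$. By scaling, $Z'$ satisfies the same bound. So, for $z=z_n$ or $z=Z'$, the expectation of \eqref{e:trunc} tends to zero as $M\to\infty$, uniformly in $n$. This proves that $\Psi z_n\Rightarrow\Psi Z'$.

Finally, replacing $\xi_1,\dots,\xi_l$ by zero changes $G$ by a bounded function. The convergence therefore holds jointly with any $\Gc_l$-measurable vector, with an independent limit. Letting $l\to\infty$ gives the same for $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:anti}]
By \eqref{e:G},
\[\left(G(s)-\tfrac stG(t)\right)\cdot e_2=-\sum_{s<j\leq t}\frac sj\,\xi_j\cdot e_2.\]
Thus each of the three quantities in \eqref{e:anti} is the modulus of a sum of independent terms. For large $t$, at least $t/3$ of these terms have the form $\alpha\xi_j\cdot u$, with $u\in\{e_1,e_2\}$ and $1/3\leq|\alpha|\leq1$. An interval of length $x$ cannot contain both a point of modulus at most $x$ and a point of modulus greater than $2x$. Hence
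\[1-Q(\alpha\xi\cdot u,x)\geq\min\{\Pb(|\xi\cdot u|\leq x),\Pb(|\xi\cdot u|>6x)\}\geq x^{-\gamma-o(1)}.\]
Adding an independent variable cannot increase $Q$. So \eqref{e:kr} with $x=2t^\beta$ shows that \eqref{e:anti} fails with probability at most $t^{-(1-\beta\gamma)/2+o(1)}$.

For \eqref{e:window}, fix $p\in(1,\gamma)$ and $\delta>0$. By \eqref{e:vbe}, the oscillation of $\Xi$ on the given window is at most $t^{2/(3p)+\delta}$, with probability tending to one. By \eqref{e:psi}, the function $G-\Xi$ is locally Lipschitz on $(0,\infty)$, with derivative $\tO(t^{1/p-1})$. Its oscillation on the window is therefore $\tO(t^{1/p-1/3})$. Both exponents are less than $1/\gamma$ when $p$ is close to $\gamma$ and $\delta$ is small.
\end{proof}

\section{The rancher with a finite memory}\label{s:walk}

In Section \ref{s:reg}, we cut the path into cycles whose laws depend only on their starting points, and we compare these cycles with an i.i.d.\ sequence. In Section \ref{s:proofs}, we deduce the theorems.

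\subsection{Regeneration times}\label{s:reg}

We generate the directions by rejection sampling. Let $\omega$ be the uniform probability measure on $\Sb$. Let $(V_{n,i})_{n,i\geq1}$ be i.i.d.\ \emph{proposals} with law $\omega$, independent of the lengths, and let $U_n$ be the first of $V_{n,1},V_{n,2},\dots$ that lies outside $K_{n-1}$. We write $\Wc$ for the whole family of lengths and proposals.

The family $\Wc$ also drives an auxiliary walk for each $r\in(0,\infty]$, which we call the \emph{$r$-walk}. It records the displacement of a rancher that sets off outwards from $re$. Its positions are $S_n=\sum_{i\leq n}R_iU_i$. Its radial direction $\theta_n$ is the unit vector along $re+S_n$ if $r<\infty$, and is $e$ if $r=\infty$. For $n\leq k$, the direction $U_n$ is whichever of $\pm V_{n,1}$ has positive first coordinate. Later directions are obtained by rejection sampling, using the cones
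\begin{equation}\label{e:cone}
K_n=\cone(-\theta_n,g_1,\dots,g_k),\qquad g_i=S_{n-i}-S_n,\qquad n\geq k.
\end{equation}
The cones of $X$ have the same form, with $\theta_n=\hat X_n$ and $g_i=X_{n-i}-X_n$. All these walks have the following property:
\begin{equation}\label{e:half}
\text{if }K_{n-1}\subseteq\{x:x\cdot h\leq0\}\text{ and }U_n\cdot h>0,\text{ then }K_n\subseteq\{x:x\cdot h\leq0\}.
\end{equation}
Indeed, each generator of $K_n$ is a positive multiple of $x-R_nU_n$ for some $x\in K_{n-1}$, apart from the generator $-e$ of the $\infty$-walk, which does not change.

\begin{lem}\label{l:geom}
The walk $X$ and the $r$-walks are well-defined. Given all the lengths and the proposals for earlier steps, each direction $U_n$ has density at most $2$ with respect to $\omega$. Moreover, the following hold almost surely, for $X$ when $n>k$ and for each $r$-walk when $n\geq k$.
\begin{enumerate}
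\item[(i)] Any $d$ of the generators in \eqref{e:cone} are linearly independent.
\item[(ii)] There are a set $I\subseteq\{1,\dots,k\}$ of size $d-1$ and a unit vector $h$ orthogonal to $(g_i)_{i\in I}$, such that every other generator has strictly negative inner product with $h$.
\end{enumerate}
\end{lem}

\begin{proof}
The first cone lies in a closed half-space: for $X$ it is $K_0=\{0\}$, and for an $r$-walk we have $K_k\subseteq\{x:x\cdot e\leq0\}$. Suppose that $K_{n-1}$ lies in a closed half-space. Then $U_n$ is defined and has density at most $2$. Since $U_n$ is outside the closed convex cone $K_{n-1}$, some $h$ satisfies the hypotheses of \eqref{e:half}. Thus $K_n$ lies in a closed half-space. The new position, $X_n$ or $re+S_n$, has positive inner product with $h$, so $\theta_n$ is defined. The first two claims follow by induction.

By the density bound, it is enough to check (i) when the lengths are fixed and the directions are independent and uniform. Given $g_1,\dots,g_{i-1}$, the vector $g_i$ is then uniform on a sphere, so it almost surely avoids any given hyperplane. Hence any $d$ or fewer of the $g_i$ are linearly independent. It remains to see that $\theta_n$ avoids the hyperplanes spanned by the $g_i$. For $X$, this follows by conditioning on all steps but the first. For an $r$-walk, rotational invariance allows us to replace $e$ by an independent uniform vector, and we condition on all the steps.

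For (ii), we first note that $K_n$ contains no line. Otherwise, some non-trivial non-negative combination of the generators would vanish. By (i) it would involve more than $d$ of them. All of these would lie in the boundary of a half-space containing $K_n$, contradicting (i). So $K_n$ is a $d$-dimensional polyhedral cone whose facet hyperplanes meet only at $0$. One of these hyperplanes does not contain $\theta_n$. By (i) it contains exactly $d-1$ generators, and we take $h$ to be its outer normal.
\end{proof}

Let $h_n$ be the vector in (ii) for the lexicographically first possible $I$, and let $u_n$ be the unit vector along $h_n+\theta_n$. We say that the \emph{trial starting at time $n$} succeeds if
\begin{equation}\label{e:trial}
V_{n+i,1}\cdot u_n>2^{-1/2}\quad\text{and}\quad V_{n+k+i,1}\cdot\theta_{n+k}>0\qquad\text{for all }1\leq i\leq k.
\end{equation}
Its \emph{midpoint} is the time $n+k$. Given all the lengths and the proposals for the first $n$ steps, the probability of success is the constant
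\[q=\left(\tfrac12\,\omega\{u:u\cdot e>2^{-1/2}\}\right)^k.\]

For $X$, we start trials at times $3k,5k,7k,\dots$, and let $\tau_0<\tau_1<\cdots$ be the midpoints of those that succeed. We put $Y_j=X_{\tau_j}$ and $\rho_j=|Y_j|$. For the $r$-walk, we start trials at times $k,3k,5k,\dots$, and let $T^r$ be the midpoint of the first success. The path of the $r$-walk up to time $T^r$ is the \emph{$r$-cycle}. Its displacement and its size are
\[\zeta^r=S_{T^r},\qquad L^r=\sum_{i\leq T^r}(1+R_i).\]
We omit the superscript when $r=\infty$.

Since $q$ is constant, $T^r/(2k)$ is geometric with parameter $q$, and it is independent of the lengths and of $U_1,\dots,U_k$. In particular, the law of $(R_1,\dots,R_{T^r})$ does not depend on $r$, and $\Eb L^p<\infty$ whenever $p\geq1$ and $\Eb R^p<\infty$. The construction also shows that the law of the $r$-cycle is invariant under orthogonal maps that fix $e$.

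\begin{prop}\label{p:reg}
In a successful trial, all $2k$ proposals in \eqref{e:trial} are accepted. For $j\geq0$, given $\tau_0,\dots,\tau_j$ and $(X_n)_{n\leq\tau_j}$, the path
\[\big(A(\hat Y_j)(X_{\tau_j+n}-Y_j)\big)_{0\leq n\leq\tau_{j+1}-\tau_j}\]
has the law of the $\rho_j$-cycle.
\end{prop}

\begin{proof}
Since $h_n\cdot\theta_n>0$, the vector $u_n$ is within angle $\pi/4$ of both $h_n$ and $\theta_n$. So the first $k$ proposals in a successful trial have positive inner products with $h_n$, with $\theta_n$ and with each other. By \eqref{e:half} with $h=h_n$, they are all accepted. Now $\theta_{n+k}$ is a non-negative combination of $\theta_n$ and these $k$ directions, so it has positive inner product with each of them. Hence $K_{n+k}\subseteq\{x:x\cdot\theta_{n+k}\leq0\}$. By \eqref{e:half} with $h=\theta_{n+k}$, the other $k$ proposals are accepted too.

The event $\{\tau_j=l\}$ is the intersection of an event determined by the variables for the first $l$ steps and the event $\{V_{l+i,1}\cdot\hat X_l>0\text{ for }1\leq i\leq k\}$. Conditioning on the latter makes these $k$ proposals independent and uniform on the hemisphere about $\hat X_l$, and does not affect the other variables. These proposals are accepted. From time $l+k$ onwards, neither the cones nor the trials involve the positions $X_1,\dots,X_{l-1}$. As the rules commute with orthogonal maps, the second claim follows.
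\end{proof}

We next compute averages over the $\infty$-cycle. Let $\mu=\Eb T$, and use the $\infty$-walk to define a probability measure on $\Sb$ by
\begin{equation}\label{e:lambda}
\lambda(\cdot)=\frac1\mu\,\Eb\sum_{i=k+1}^{T+k}\ind_{\{U_i\in\,\cdot\,\}}.
\end{equation}

\begin{lem}\label{l:drift}
Suppose that $\Eb R<\infty$. If $f$ is a measurable function on $\Rb^d$ of at most linear growth, then the $\infty$-walk satisfies
\begin{equation}\label{e:occ}
\Eb\sum_{i=1}^Tf(R_iU_i)=\mu\int\Eb f(Ru)\,\lambda(\d u).
\end{equation}
Moreover, $\lambda\leq2\omega$, and $\Eb\zeta=me$ for some $m>0$.
\end{lem}

\begin{proof}
As in Proposition \ref{p:reg}, the $k$ steps after time $T$ have the same law as the first $k$ steps. So in \eqref{e:occ} we may sum over $k<i\leq T+k$ instead. The event $\{T+k\geq i\}$ is determined by the variables for the first $i-1$ steps, and $R_i$ is independent of these and of $U_i$. This gives \eqref{e:occ}, and with Lemma \ref{l:geom} it gives $\lambda\leq2\omega$.

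By symmetry, $\Eb\zeta$ is a multiple of $e$. To see that the multiple is positive, it is now enough to show that, almost surely for $n\geq k$, a uniform point of $\Sb\setminus K_n$ has positive mean first coordinate. Equivalently, we need
\[\int_{K_n\cap\Sb}u\cdot e\,\omega(\d u)<0.\]
We use the reflection argument of \cite[Section 2]{CMW}. Since $-e\in K_n$, the map $u\mapsto u-2(u\cdot e)e$ sends $K_n\cap\{u\cdot e>0\}$ into $K_n$. The contributions of this set and of its image cancel, and the integrand is non-positive on what remains. By Lemma \ref{l:geom}(ii), the closed set $K_n$ does not contain $e$. So what remains includes all points of $K_n\cap\Sb$ sufficiently close to $-e$. These have positive measure, because $K_n$ is convex and has non-empty interior.
\end{proof}

The main estimate of this section compares the $r$-cycle and the $\infty$-cycle when both are driven by the same family $\Wc$. Let $B_r$ be the event that they differ, and set
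\[\varepsilon^r=(L^r+L)\ind_{B_r}+L\min\{1,L/r\}.\]

\begin{prop}\label{p:couple}
If $\Eb R<\infty$, then $\Pb(B_r)\to0$ and $\Eb\varepsilon^r\to0$ as $r\to\infty$. If $\Eb R^p<\infty$ for some $p\in(1,2]$, then
\[\Eb\varepsilon^r\leq Cr^{1-p}(\log r)^3,\qquad r\geq2.\]
\end{prop}

\begin{proof}
Write $\Lambda_M=\sum_{i\leq M}(1+R_i)$. We first show that, for every integer $M\geq1$,
\begin{equation}\label{e:couple}
\Pb\left(B_r\cap\{T+k\leq M\}\,\middle|\,(R_i)_{i\geq1}\right)\leq CM\min\{1,\Lambda_M/r\}.
\end{equation}
Fix the lengths, and put $\delta=2\Lambda_M/r$. Up to time $M$, the radial direction of the $r$-walk is within distance $\delta$ of $e$. Call a time $n\in\{k,\dots,M-1\}$ \emph{unstable} if one of the following holds for the $\infty$-walk.
\begin{enumerate}
\item[(U1)] The point $e$ is within distance $\delta$ of a hyperplane spanned by $d-1$ of $g_1,\dots,g_k$.
\item[(U2)] For some proposal $V$ examined at step $n+1$, the point $e$ is within distance $\delta$ of a hyperplane spanned by $V$ and $d-2$ of $g_1,\dots,g_k$.
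\item[(U3)] The inner product in \eqref{e:trial} that involves $V_{n+1,1}$ is within $2\delta$ of its threshold.
\end{enumerate}

Suppose that no time is unstable, and that the two walks agree up to a time $n\in\{k,\dots,M-1\}$. Let $V$ be a proposal examined by the $\infty$-walk at step $n+1$. Every $d\times d$ determinant formed from $\theta_n,V,g_1,\dots,g_k$ has the same sign for the two walks. By Carath\'eodory's theorem and Lemma \ref{l:geom}(i), $V$ belongs to $K_n$ if and only if it belongs to the cone on some $d$ of the generators. By Cramer's rule, this is decided by the signs of those determinants. Hence both walks accept the same proposal, and by induction they agree up to time $M$.

The signs also determine which sets $I$ are possible in Lemma \ref{l:geom}(ii), and the orientation of $h$. So $h_n$ is the same for the two walks, and their vectors $u_n$ differ by at most $2\delta$. Since (U3) never occurs, all trials completed by time $M$ have the same outcomes. Thus the event in \eqref{e:couple} does not occur.

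It remains to bound the probability that a given $n$ is unstable. By Lemma \ref{l:geom}, the joint law of the last $k$ directions has density at most $2^k$ with respect to $\omega^{\otimes k}$. Under $\omega^{\otimes k}$, whatever the lengths are, each hyperplane in (U1) is uniformly distributed. So (U1) has probability at most $C\delta$. For each fixed $i$, the same argument applies to the hyperplanes in (U2) with $V=V_{n+1,i}$. Given the past and $V_{n+1,i}$, this proposal is examined with probability at most $2^{1-i}$. Summing over $i$, we find that (U2) has probability at most $C\delta$. So does (U3), because $V_{n+1,1}$ is uniform and independent of the vector it is tested against. A union bound proves \eqref{e:couple}.

Letting $r\to\infty$ and then $M\to\infty$ gives $\Pb(B_r)\to0$. The variables $L^r$ all have the same integrable law, so $\Eb\varepsilon^r\to0$.

Now suppose that $\Eb R^p<\infty$. Choose $M$ of order $\log r$ so that the event $H=\{\max\{T^r,T\}+k>M\}$ has probability at most $r^{-2}$. H\"older's inequality gives
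\[\Eb[L^r+L;H]\leq Cr^{-2(p-1)/p}\leq Cr^{1-p}.\]
Outside $H$, both $L^r$ and $L$ are at most $\Lambda_M$. Using \eqref{e:couple} and $\min\{1,x\}\leq x^{p-1}$, we obtain
\[\Eb[L^r+L;B_r\setminus H]\leq CMr^{1-p}\,\Eb\Lambda_M^p\leq CM^3r^{1-p}.\]
Finally, $\Eb[L\min\{1,L/r\}]\leq r^{1-p}\Eb L^p$.
\end{proof}

By Proposition \ref{p:reg}, we may construct $X$ in the following way, which we use from now on. Take the path up to time $\tau_0$, and independent copies $\Wc_1,\Wc_2,\dots$ of $\Wc$. Write $A_j=A(\hat Y_j)$. For $j\geq1$, the path between times $\tau_{j-1}$ and $\tau_j$ is the $\rho_{j-1}$-cycle driven by $\Wc_j$, reflected by $A_{j-1}$ and attached at $Y_{j-1}$. We call it the $j$th cycle of $X$. Let $\Gc_j$ be generated by the initial path and $\Wc_1,\dots,\Wc_j$.

Let $(T_j,\zeta_j,L_j)$ be the value of $(T,\zeta,L)$ for $\Wc_j$. Let $L_j'$ and $\varepsilon_j$ be the values of $L^r$ and $\varepsilon^r$ for $\Wc_j$, at $r=\rho_{j-1}$. The triples $(T_j,\zeta_j,L_j)$ are i.i.d. The lists of step lengths in the successive cycles of $X$ are also i.i.d., and hence so are the pairs $(\tau_j-\tau_{j-1},L_j')$. We have
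\begin{equation}\label{e:step}
|\tau_j-\tau_{j-1}-T_j|+|\rho_j-\rho_{j-1}-\zeta_j\cdot e|+\big|\rho_{j-1}(\hat Y_j-\hat Y_{j-1})-A_{j-1}\zeta_j^\perp\big|\leq C\varepsilon_j.
\end{equation}
Indeed, the left-hand side is always at most $C(L_j'+L_j)$. This suffices unless the two cycles agree and $L_j\leq\rho_{j-1}/2$. In that case, Taylor expansion of $|x|$ and $\hat x$ about $\rho_{j-1}e$ gives the bound $CL_j^2/\rho_{j-1}$.

\subsection{Proofs of Theorems \ref{t:lln}, \ref{t:clt} and \ref{t:exp}}\label{s:proofs}

We begin with the law of large numbers, which is needed for the approximation behind the other two theorems.

\begin{proof}[Proof of Theorem \ref{t:lln} when $\Eb R<\infty$]
We first show that the Markov chain $(\rho_j)$ tends to infinity. Its increment from $r$ is $|re+\zeta^r|-r\geq\zeta^r\cdot e$. If $\Pb(B_r)\leq\delta$, then the distribution function of this increment is at most
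\[F_\delta(x)=\min\{\Pb(\zeta\cdot e\leq x)+\delta,\ \Pb(-L\leq x)\}.\]
This is a distribution function, and by dominated convergence its mean tends to $m>0$ as $\delta\to0$. By Proposition \ref{p:couple}, there is thus an $r_0$ such that the chain dominates a random walk of positive drift for as long as it stays above $r_0$. So there is an $r_1$ such that, from any $r\geq r_1$, the chain tends to infinity with probability at least $1/2$.

On $\{T^r=2k\}$, the first $k$ steps have positive inner product with $e$, and the next $k$ have positive inner product with $\theta_k$. The increment is then at least $R_1U_1\cdot e$. Hence, from any state, the chain passes $r_1$ within a bounded number of steps, with probability bounded below. Its probability of tending to infinity is therefore bounded below over all starting states. By L\'evy's zero-one law, this probability is one.

It follows from Proposition \ref{p:couple} that $\Eb[\varepsilon_j\,|\,\Gc_{j-1}]\to0$ almost surely. For any $M>0$,
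\[\varepsilon_j\leq\min\{\varepsilon_j,3M\}+(L_j'-M)_++2(L_j-M)_+.\]
The averages of the first term tend to zero, by the strong law for bounded martingale differences. The averages of the other two add up to $3\Eb(L-M)_+$ in the limit. Letting $M\to\infty$, we obtain $n^{-1}\sum_{j\leq n}\varepsilon_j\to0$. By \eqref{e:step}, $\rho_n/n\to m$ and $\tau_n/n\to\mu$ almost surely. Since also $L_n'/n\to0$, we conclude that
\[|X_n|/n\to v:=m/\mu,\qquad\Pb\text{-a.s.}\]

For the direction, put $s_j=\Eb[|\hat Y_j-\hat Y_{j-1}|^2\,|\,\Gc_{j-1}]$. By the symmetry of the cycles, $\Eb[\hat Y_j\,|\,\Gc_{j-1}]$ is a multiple of $\hat Y_{j-1}$. As both $\hat Y_j$ and $\hat Y_{j-1}$ are unit vectors, this means that
\[\Eb[\hat Y_j-\hat Y_{j-1}\,|\,\Gc_{j-1}]=-\tfrac12s_j\hat Y_{j-1}.\]
Almost surely, $s_j\leq C\,\Eb\min\{1,L^2/j^2\}$ for all large $j$. This is summable, because $\sum_j\min\{1,L^2/j^2\}\leq CL$. So in the Doob decomposition of $(\hat Y_j)$, the predictable part converges absolutely and the martingale part has finite predictable quadratic variation. Hence $\hat Y_j$ converges to a unit vector $\Theta$. Using $L_n'/n\to0$ again, we obtain \eqref{e:lln}. The law of $X$ is invariant under rotations, so $\Theta$ is uniform.
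\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lln} when $\Eb R=\infty$]
The events $H_n=\{R_{n+1}>R_1+\dots+R_n\}$ almost surely occur infinitely often. This fact goes back to Kesten \cite{Kes}, and we recall a short proof. Let $\phi(x)=\Eb\min\{R,x\}$. By Wald's identity,
\[\sum_{n\geq0}\Pb(R_1+\dots+R_n<x)\geq x/\phi(x),\]
so $\sum_{n\geq0}\Pb(H_n)\geq\Eb[R/\phi(R)]$. Both $\phi(x)$ and $x/\phi(x)$ are non-decreasing. For $y>M$, we therefore have
\[\Eb[R/\phi(R);R>M]\geq\frac{\Eb[\min\{R,y\};R>M]}{\phi(y)}\geq1-\frac M{\phi(y)}.\]
The right-hand side tends to one as $y\to\infty$, for every $M$, so $\Eb[R/\phi(R)]=\infty$. Also, $\Pb(H_n\cap H_l)\leq\Pb(H_n)\Pb(H_{l-n-1})$ for $l>n$. By the Kochen--Stone lemma \cite{KS}, infinitely many $H_n$ occur with positive probability. By the Hewitt--Savage law, this probability is one.

Now condition on the lengths. By Lemma \ref{l:geom}, there is an $\alpha>0$ such that, given the past, $U_{n+1}$ makes an angle of at least $\alpha$ with $X_n$ with probability at least $1/2$. If this happens and $H_n$ occurs, then the step is longer than $|X_n|$, so $X_{n+1}$ makes an angle of at least $\alpha/2$ with $X_n$. By the conditional Borel--Cantelli lemma, this occurs infinitely often.
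\end{proof}

For the rest of the paper we assume that $\Eb R^p<\infty$ for some $p\in(1,2]$. We apply Section \ref{s:sums} to the vectors
\[\xi_j=\zeta_j-vT_je,\]
which are centred by Lemma \ref{l:drift}. Let $J(n)$ be the number of cycles of $X$ whose longest step has been taken by time $n$, with ties resolved in favour of the earliest step. By Lemma \ref{l:mart}, $\tau_j=\mu j+\tO(j^{1/2})$, and so
\begin{equation}\label{e:J}
J(n)=n/\mu+\tO(n^{1/2}).
\end{equation}

\begin{prop}\label{p:strong}
Almost surely, $D_n=G(J(n))+\tO(n^{2-p})+o(n^{1/2})$. In particular, $D_n=\tO(n^{1/p})$.
\end{prop}

\begin{proof}
We repeatedly use the inequalities $2/p-1\leq2-p<1/p$, which hold for $p\in(1,2]$. Proposition \ref{p:couple} and $\rho_j/j\to m$ give $\Eb[\varepsilon_j\,|\,\Gc_{j-1}]=\tO(j^{1-p})$. A non-negative adapted series converges wherever the series of its conditional means does. Hence $\sum_jj^{p-2-\delta}\varepsilon_j<\infty$ almost surely for every $\delta>0$, and therefore
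\begin{equation}\label{e:err}
\sum_{j\leq n}\varepsilon_j=\tO(n^{2-p}),\qquad\sum_{j>n}\frac{\varepsilon_j}{j}=\tO(n^{1-p}).
\end{equation}
Summing the first two bounds in \eqref{e:step}, and applying Lemma \ref{l:mart} to $\zeta_j-me$, we obtain
\begin{equation}\label{e:rad}
\rho_n-v\tau_n=\Xi(n)\cdot e+\tO(n^{2-p}),\qquad\rho_n=mn+\tO(n^{1/p}).
\end{equation}
The third bound in \eqref{e:step}, together with \eqref{e:err}, gives
\begin{equation}\label{e:ang}
\Theta-\hat Y_n=\sum_{j>n}\frac{A_{j-1}\xi_j^\perp}{\rho_{j-1}}+\tO(n^{1-p}).
\end{equation}
By Lemma \ref{l:mart}, this is $\tO(n^{1/p-1})$. The map $A$ is smooth away from $e$, and $\Theta\neq e$ almost surely, so $A_n-A(\Theta)=\tO(n^{1/p-1})$.

We wish to replace $A_{j-1}/\rho_{j-1}$ in \eqref{e:ang} by $A(\Theta)/(mj)$. Since $\Theta$ is not adapted, we do this in two stages. For $2^i\leq j<2^{i+1}$, put $\bar A_j=A_{2^i-1}$. The matrices
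\[M_j=\frac{A_{j-1}}{\rho_{j-1}}-\frac{\bar A_j}{mj}\]
are $\Gc_{j-1}$-measurable and are $\tO(j^{1/p-2})$. By Lemma \ref{l:mart}, $\sum_{j>n}M_j\xi_j^\perp=\tO(n^{2/p-2})$. Next, $\bar A_j-A(\Theta)$ is $\tO(j^{1/p-1})$ and is constant on each dyadic interval. We take it outside the sum on each such interval, and apply Lemma \ref{l:mart} to the sums of $\xi_j^\perp/j$. This gives
\[\sum_{j>n}(\bar A_j-A(\Theta))\frac{\xi_j^\perp}{j}=\tO(n^{2/p-2}).\]
Since $A(\Theta)^2$ is the identity, \eqref{e:ang} becomes
\[A(\Theta)(\Theta-\hat Y_n)=\frac1m\sum_{j>n}\frac{\xi_j^\perp}{j}+\tO(n^{1-p}).\]
Combining this with \eqref{e:rad} and \eqref{e:G}, we find that
\begin{equation}\label{e:atreg}
D_{\tau_n}=(\rho_n-v\tau_n)e-\rho_nA(\Theta)(\Theta-\hat Y_n)=G(n)+\tO(n^{2-p}).
\end{equation}

It remains to treat the times between regenerations. Let $L^-=L-\max_{i\leq T}R_i$. Then
\[L^-\leq T+\sum_{i<l\leq T}\min\{R_i,R_l\}.\]
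Here $T$ is independent of the lengths and has all moments, and $\Eb\min\{R_1,R_2\}^2\leq(\Eb R)^2$. Hence
\begin{equation}\label{e:minus}
\Eb(L^-)^2<\infty.
\end{equation}
The corresponding quantities $L_j^-$ for the cycles of $X$ are i.i.d.\ with the law of $L^-$, so $L_j^-=o(j^{1/2})$ almost surely. If $\tau_{j-1}<n\leq\tau_j$, then the steps between times $n$ and $\tau_{J(n)}$ belong to the $j$th cycle and do not include its longest step. Thus $|D_n-D_{\tau_{J(n)}}|\leq CL_j^-$, and the result follows from \eqref{e:atreg} and \eqref{e:J}.
\end{proof}

The quantities in our theorems can all be read off from $D_n$. Write $D_n^*=\max_{l\leq n}|D_l|$. Clearly $\dist(X_n,\Rb\Theta)=|D_n^\perp|$. Moreover, almost surely,
\begin{equation}\label{e:read}
|X_n|-vn=D_n\cdot e+O\left(\frac{(D_n^*)^2}{n}\right),\qquad
w_n=\max_{l\leq n}\Big|D_l^\perp-\frac lnD_n^\perp\Big|+O\left(\frac{(D_n^*)^2}{n}\right).
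\end{equation}
The first formula is the Taylor expansion of $|vne+D_n|$. For the second, note that $A(\Theta)(X_l-\frac lnX_n)=D_l-\frac lnD_n$. So $\dist(X_l,\Rb X_n)$ is the length of the projection of this vector orthogonally to $vne+D_n$. That projection differs from $x\mapsto x^\perp$ by $O(|D_n|/n)$ in operator norm.

\begin{proof}[Proof of Theorem \ref{t:clt}]
In case (a), take $p=2$ and $a_n=\sqrt n$. Then $\Eb|\xi|^2<\infty$, so Proposition \ref{p:weak} applies.

In case (b), take $p<\gamma$ so close to $\gamma$ that $2-p<1/\gamma$. To check the hypothesis of Proposition \ref{p:weak}, let $f$ be a bounded Lipschitz function that vanishes near $0$. For the $\infty$-cycle, consider
\[\Delta_n=\Big|f(\xi/a_n)-\sum_{i\leq T}f(R_iU_i/a_n)\Big|.\]
The vector $\xi$ is within $CL^-$ of the longest step. Fix a small $\delta>0$. On $\{L^-\leq\delta a_n\}$, only the longest step can contribute to the sum, so $\Delta_n\leq C\delta$. On the same event, $\Delta_n=0$ unless $\max_{i\leq T}R_i>ca_n$, which has probability $O(1/n)$. On $\{L^->\delta a_n\}$, we have $\Delta_n\leq C(1+L^-/a_n)$, and by \eqref{e:minus} this event contributes $O(a_n^{-2})=o(1/n)$ to $\Eb\Delta_n$. As $\delta$ is arbitrary, $n\Eb\Delta_n\to0$. By \eqref{e:occ},
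\[n\Eb f(\xi/a_n)\to\mu\int_{\Sb}\int_0^\infty f(ru)\,\gamma r^{-\gamma-1}\d r\,\lambda(\d u).\]
So Proposition \ref{p:weak} applies here too, and $Z'$ has L\'evy measure $\mu\gamma r^{-\gamma-1}\d r\,\lambda(\d u)$.

In both cases, the error in Proposition \ref{p:strong} is $o(a_n)$. By \eqref{e:J}, $J(\lfloor nt\rfloor)/n\to t/\mu$ locally uniformly, almost surely. Composition is continuous in the $J_1$ topology when the limiting time change is continuous and strictly increasing \cite[Theorem 13.2.2]{Whi}. Therefore
\[\left(\Theta,\big(a_n^{-1}D_{\lfloor nt\rfloor}\big)_{t\geq0}\right)\Rightarrow(\Theta,\Psi Z),\qquad Z(t)=Z'(t/\mu),\]
with $Z$ independent of $\Theta$. This proves (b).

In case (a), the law of $\xi$ is invariant under orthogonal maps that fix $e$. So the covariance of $Z$ has the stated form, with
\[\sigma_\parallel^2=\Eb(\xi\cdot e_1)^2/\mu,\qquad\sigma_\perp^2=\Eb(\xi\cdot e_2)^2/\mu.\]
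For each $n\geq1$ and each unit vector $u$, the variable $S_n\cdot u$ has no atoms, because $U_n$ has a conditional density. Summing over the possible values of $T$, we get $\Pb(\xi\cdot u=0)=0$. Thus both variances are positive. The map $\Psi$ acts on each coordinate separately and leaves the first unchanged. It turns a transverse coordinate $Z_i$ into $-t\int_t^\infty x^{-1}\d Z_i(x)$, which is a continuous centred Gaussian process with covariance
\[\sigma_\perp^2\,st\int_{\max\{s,t\}}^\infty x^{-2}\d x=\sigma_\perp^2\min\{s,t\}.\]
Hence $\Psi Z$ has the law of $Z$. Finally, \eqref{e:cor} follows from \eqref{e:read}, the identity $X_n-vn\hat X_n=(|X_n|-vn)\hat X_n$, and $\hat X_n\to\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Here $\Eb R^p<\infty$ for every $p<\gamma$, so Proposition \ref{p:strong} gives $D_n^*=\tO(n^{1/\gamma})$. In particular, the errors in \eqref{e:read} are $\tO(n^{2/\gamma-1})$, and $2/\gamma-1<1/\gamma$. All three upper limits are therefore at most $1/\gamma$ almost surely.

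For the lower bounds, choose $M$ with $\Pb(R\leq M)>0$. Consider the event that the $\infty$-cycle satisfies
\[T=2k,\qquad U_1\cdot e_1>\tfrac12,\qquad U_1\cdot e_2>\tfrac12,\qquad R_1>t,\qquad R_2,\dots,R_{2k}\leq M.\]
Since $T$, $U_1$ and the lengths are independent, its probability is $c\Pb(R>t)$. On this event, both $\xi\cdot e_1$ and $\xi\cdot e_2$ are at least $t/2-C$. So Proposition \ref{p:anti} applies.

By Proposition \ref{p:strong} with $p$ close to $\gamma$, \eqref{e:J} and \eqref{e:window}, there is a $\beta_1<1/\gamma$ such that
\[\Pb\left(|D_n-G(n/\mu)|>n^{\beta_1}\right)\to0.\]
We use this at the times $n$ and $l=\lfloor n/2\rfloor$, and we apply \eqref{e:anti} with $t=n/\mu$ and $s=l/\mu$. For every $\beta<1/\gamma$, it follows that
\[|D_n\cdot e|,\qquad|D_n^\perp|\qquad\text{and}\qquad\Big|D_l^\perp-\frac lnD_n^\perp\Big|\]
all exceed $n^\beta$ with probability tending to one. By \eqref{e:read}, the same is true of $\big||X_n|-vn\big|$, $\dist(X_n,\Rb\Theta)$ and $w_n$. This proves the convergence in probability. The convergence is then almost sure along a subsequence, so the upper limits equal $1/\gamma$.
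\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} O.~Angel, I.~Benjamini and B.~Vir\'ag, \emph{Random walks that avoid their past convex hull}, Electron. Comm. Probab. \textbf{8} (2003), 6--16.

\bibitem{BE} B.~von Bahr and C.-G.~Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$}, Ann. Math. Statist. \textbf{36} (1965), 299--303.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{BC} A.~M.~Bowditch and D.~A.~Croydon, \emph{Biased random walk on supercritical percolation: anomalous fluctuations in the ballistic regime}, Electron. J. Probab. \textbf{27} (2022).

\bibitem{CMW} F.~Comets, M.~V.~Menshikov and A.~R.~Wade, \emph{Random walks avoiding their convex hull with a finite memory}, Indag. Math. \textbf{31} (2020), 117--146; arXiv:1902.09812.

\bibitem{Kes} H.~Kesten, \emph{Advanced Problem 5716}, Amer. Math. Monthly \textbf{77} (1970); solution in \textbf{78} (1971).

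\bibitem{KS} S.~Kochen and C.~Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. \textbf{8} (1964), 248--251.

\bibitem{Pem} R.~Pemantle, \emph{A survey of random processes with reinforcement}, Probab. Surv. \textbf{4} (2007), 1--79.

\bibitem{Pet} V.~V.~Petrov, \emph{Sums of independent random variables}, Springer, 1975.

\bibitem{Res} S.~I.~Resnick, \emph{Heavy-tail phenomena: probabilistic and statistical modeling}, Springer, 2007.

\bibitem{Whi} W.~Whitt, \emph{Stochastic-process limits}, Springer, 2002.

\bibitem{Z} M.~P.~W.~Zerner, \emph{On the speed of a planar random walk avoiding its past convex hull}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{41} (2005), 887--900.

\end{thebibliography}

\end{document}
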